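\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title[Maxwell-Klein-Gordon in Lorenz gauge]{A short proof of low regularity local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's local well-posedness theorem for the Maxwell-Klein-Gordon equations in Lorenz gauge, in all space dimensions $n\ge2$ at once. Every iterate of our scheme satisfies the gauge condition. The null structure then comes from Heron's formula, and the atlas of wave-Sobolev product estimates is replaced by one estimate, which we prove by stationary phase. Two of the original hypotheses are not needed. One assertion of the original theorem, concerning $\partial_tF$ at the endpoint $n=2$, $s=\frac34$, is false. We give a counterexample and prove the sharp substitute.
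\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent The Maxwell-Klein-Gordon system couples a complex field $\phi$ of mass $m>0$ on $\R^{1+n}$ to a real potential $A=(A_0,\dots,A_n)$:
\begin{equation}\label{MKG}
\partial^\nu F_{\mu\nu}=j_\mu\,,\qquad D^{(A)}_\mu D^{(A)\mu}\phi=m^2\phi\,,
\end{equation}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $D^{(A)}_\mu=\partial_\mu-iA_\mu$ and
$$ j_\mu=j_\mu(A,\phi)=\im\big(\phi\,\overline{D^{(A)}_\mu\phi}\big)=\im(\phi\,\overline{\partial_\mu\phi})+A_\mu|\phi|^2\,. $$
The metric is $\mathrm{diag}(-1,1,\dots,1)$, $x^0=t$, and $\Box=\partial^\mu\partial_\mu=-\partial_t^2+\Delta$. The indices $k,l$ are spatial. Since $(e^{i\chi}\phi,A+\partial\chi)$ is a solution whenever $(\phi,A)$ is, a gauge has to be chosen.

The low regularity theory began in Coulomb gauge. For $n=3$, Klainerman and Machedon \cite{KM1} found the null structure and solved the problem for finite energy data. Local solutions with $\phi(0)\in H^s$ were obtained by Cuccagna \cite{C} for $s>\frac34$ and by Machedon and Sterbenz \cite{MS} for $s>\half$. For $n=2$ see Czubak and Pikula \cite{CP}, and for $n\ge4$ see \cite{S,KST,RT}.

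In Lorenz gauge, null structure was found by D'Ancona, Foschi and Selberg \cite{DFS2} for the Maxwell-Dirac system. Selberg and Tesfahun \cite{ST} found it for \eqref{MKG} and treated finite energy data for $n=3$. Building on this, Pecher \cite{P1,P} proved local well-posedness for $s>\frac n2-\frac34$ if $n\ge3$ and for $s\ge\frac34$ if $n=2$. These proofs solve a modified system, obtained from a Hodge decomposition of $A$, and recover the gauge condition afterwards. Their estimates rest on the product atlases \cite{DFS3,DFS4} and on a bilinear estimate of Klainerman and Tataru \cite{KT}. With these and further tools Pecher later reached lower $s$ for $n\ge4$ \cite{P2} and, for $\phi$ and $A$, for $n=2$ \cite{P3}.

Our aim is a simpler proof of the main theorem of \cite{P}. We make four changes.
\begin{enumerate}
\item At each step of the iteration the linear covariant equation for $\phi$ is solved exactly. The current is then conserved, so the next potential is again in Lorenz gauge. No modified system appears.
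\item The Lorenz condition says that $\widehat A$ is orthogonal to its space-time frequency. Heron's formula turns this into the required symbol bound, with no Hodge decomposition and no distinction of signs.
\item One product estimate, proved below in a page, replaces \cite{DFS3,DFS4,KT}. It is applied to seven triples of exponents, the same in every dimension.
\item Only the magnetic field is estimated through its wave equation. The electric field is recovered from its curl and divergence, which avoids the null forms $Q_{0k}$ and time derivatives of cubic terms.
\end{enumerate}
These devices have precedents. Treating the matter equation as a linear equation with a given potential is familiar in Coulomb gauge \cite{NW,RT,KST}, and (4) follows the Coulomb gauge argument of \cite{KM1}. The bound in Lemma \ref{Heron} goes back to \cite{KM2}, see also \cite{FK,KS}. Localizing Strichartz estimates to small cubes is the idea of \cite{KT}, and Proposition \ref{Prod} is a variant of estimates in \cite{DFS3,DFS4,P}. Apart from textbook analysis, the only result we quote is the linear $X^{s,b}$ estimate.

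Let $D$ and $\Lambda$ have the symbols $|\xi|$ and $\ang\xi=(1+|\xi|^2)^{1/2}$. Put $\epsilon=0$ if $n\ge3$, and fix $0<\epsilon\le\half$ if $n=2$. Let $\cA^r$ be the space of $f$ with $\widehat f\in L^1_{loc}$ and $\|f\|_{\cA^r}:=\|D^{1-\epsilon}f\|_{H^{r-1+\epsilon}}<\infty$. We impose the Lorenz condition
\begin{equation}\label{Lor}
\partial^\mu A_\mu=0
\end{equation}
and prescribe $(\phi,\partial_t\phi,A,\partial_tA)(0)=(\phi_0,\phi_1,a,\dot a)$, where
\begin{equation}\label{data}
\begin{gathered}
\phi_0\in H^s\,,\quad\phi_1\in H^{s-1}\,,\quad a,\ D^{-1}\dot a\in\cA^s\,,\\
a_0=\dot a_0=0\,,\quad\partial^ka_k=0\,,\quad\partial^k\dot a_k=\im(\phi_0\overline{\phi_1})\,.
\end{gathered}
\end{equation}
These are the data of \cite{P}, with $F_{kl}(0)=\partial_ka_l-\partial_la_k$ and $F_{0k}(0)=\dot a_k$ eliminated.

The spaces $H^{s,b}$ and $\cH^{s,b}$ have the norms
$$ \|u\|_{s,b}=\|\ang\xi^s\ang{|\tau|-|\xi|}^b\,\widehat u(\tau,\xi)\|_{L^2}\,,\qquad |u|_{s,b}=\|u\|_{s,b}+\|\partial_tu\|_{s-1,b}\,, $$
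and $X_\pm^{s,b}$ is defined with $\ang{\tau\pm|\xi|}$ in place of $\ang{|\tau|-|\xi|}$. For $b\ge0$ we have $H^{s,b}=X_+^{s,b}+X_-^{s,b}$. For functions on $[0,T]\times\R^n$ the same symbols denote the restriction spaces. If $b>\half$, then $H^{s,b}\subset C([0,T];H^s)$ uniformly in $T$.

\begin{theorem}\label{Main}
Let $n\ge2$ and $\sigma_0=\max\{\frac{n-1}2,\frac34\}$. Assume
\begin{equation}\label{hyp}
s\ge\tfrac34\,,\qquad\sigma_0-\tfrac12<r\le s\,,\qquad2s-r>\sigma_0\,.
\end{equation}
For data as in \eqref{data} there are $0<T\le1$, $b>\half$ and a solution of \eqref{MKG}, \eqref{Lor} on $[0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] $\phi\in H^{s,b}$, $\partial_t\phi\in H^{s-1,b}$ and $D^{-\epsilon}F_{\mu\nu}\in H^{s-1+\epsilon,b}$.
\item[(ii)] $A=A_+^{hom}+A_-^{hom}+A_+^{inh}+A_-^{inh}$, where $D^{1-\epsilon}A_\pm^{hom}\in X_\pm^{r-1+\epsilon,1}$ and $D^\epsilon A_\pm^{inh}\in X_\pm^{r-\epsilon,1}$.
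\item[(iii)] If $n=2$, then $D^{-\epsilon}\partial_tF_{\mu\nu}\in H^{s-2+\epsilon,b'}$ with $b'=\min\{b,2s-1\}$.
\end{enumerate}
It is the only solution with $A\in C([0,T];\cA^r)$ and $\phi\in\cH^{s,\tilde b}$ for some $\tilde b>\half$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The hypotheses of \cite[Theorem 1.1]{P} are \eqref{hyp} together with $r\ge s-1$ and $2r-s>\sigma_0-1$. (The condition $s>\frac n2-\frac34$ follows from \eqref{hyp}.) Our uniqueness class contains the solution class of \cite{P}.
\item Theorem \ref{Main} gives every conclusion of that theorem but one. For $n=2$, $s=\frac34$ we obtain $b'=\half$ in (iii), whereas \cite{P} asserts $b'>\half$. That assertion is false, by the next proposition. In Claim 2 of \cite[Section 6]{P} the Sobolev multiplication law is used with two exponents whose sum is slightly negative when $s=\frac34$.
\end{enumerate}

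\begin{prop}\label{Counter}
Let $n=2$, $s=\frac34$. There are data as in \eqref{data} such that $\partial_tF_{01}\notin H^{s-2,b}$ on $[0,T]$, for all $b>\half$ and $T>0$.
\end{prop}

Under \eqref{Lor}, the system \eqref{MKG} is equivalent to
\begin{equation}\label{sys}
\Box\phi=\cM_A\phi:=m^2\phi+2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi\,,\qquad\Box A=-j(A,\phi)\,.
\end{equation}
Section 2 contains the symbol bounds. Section 3 states a well-posedness theorem for \eqref{sys}, Section 4 provides the product estimate, and Section 5 proves that theorem. Theorem \ref{Main} is deduced in Section 6. Section 7 proves Proposition \ref{Counter} and is not used elsewhere.

\section{Null structure}

\begin{lemma}\label{Heron}
Let $v_0+v_1+v_2=0$ in a Euclidean space and $t_0+t_1+t_2=0$ in $\R$. Then
$$ |v_0\wedge v_1|^2=|v_1\wedge v_2|^2\le3\,|v_0||v_1||v_2|\sum_i\big||v_i|-|t_i|\big|\,. $$
\end{lemma}
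\begin{proof}
Let $x\ge y\ge z$ be the lengths of the $v_i$. By Heron's formula,
$$ 4|v_1\wedge v_2|^2=(x+y+z)(x+y-z)(x-y+z)(y+z-x)\le3x\cdot2y\cdot2z\cdot(y+z-x)\,. $$
One of the $|t_i|$ is the sum of the other two, say $|t_0|=|t_1|+|t_2|$. Then $y+z-x\le|v_1|+|v_2|-|v_0|\le\sum_i||v_i|-|t_i||$.
\end{proof}

Let $\zeta_i=(\tau_i,\xi_i)$ be space-time frequencies with $\zeta_0+\zeta_1+\zeta_2=0$. Put $\lambda_i=\ang{|\tau_i|-|\xi_i|}$ and $\lambda=\max_i\lambda_i$, and let $0\le\alpha\le\half$. Lengths and angles are Euclidean.

\medskip\noindent{\bf The term $A^\mu\partial_\mu\phi$.}
We have $||\zeta_i|-\sqrt2|\tau_i||\le\lambda_i$. Apply the lemma with $v_i=\zeta_i$, $t_i=\sqrt2\tau_i$. For the angle $\vartheta$ between $\zeta_0$ and $\zeta_1$ it gives
$$ \sin^2\vartheta\lesssim\min\Big\{1,\frac{\lambda|\zeta_2|}{|\zeta_0||\zeta_1|}\Big\}\lesssim\lambda\big(\ang{\xi_0}^{-1}+\ang{\xi_1}^{-1}\big)\,. $$
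If $V\in\mathbb C^{1+n}$ is orthogonal to $\zeta_0$, then $|V\cdot\zeta_1|\le|V||\zeta_1|\sin\vartheta$. Since $\sin\vartheta\le(\sin\vartheta)^{2\alpha}$, we obtain
\begin{equation}\label{null1}
|V\cdot\zeta_1|\lesssim|V|\,|\zeta_1|\,\lambda^\alpha\big(\ang{\xi_0}^{-\alpha}+\ang{\xi_1}^{-\alpha}\big)\,.
\end{equation}
The Lorenz condition says that $V=(\widehat{A^\mu}(\zeta_0))$ is such a vector. For $|\xi_0|\le1$, \eqref{null1} holds trivially for every $V$.

\medskip\noindent{\bf The magnetic field.}
Apply the lemma with $v_i=\xi_i$, $t_i=\tau_i$, and interpolate with $|\xi_1\wedge\xi_2|\le|\xi_1||\xi_2|$. This gives
\begin{equation}\label{null2}
|\xi_1\wedge\xi_2|\lesssim\lambda^\alpha|\xi_0|^\alpha|\xi_1|^{1-\alpha}|\xi_2|^{1-\alpha}\,.
\end{equation}

\section{Local well-posedness}

Assume \eqref{hyp} and, until Section 6, also $s\le r+\half$. Choose $\kappa$ and $\alpha$ with
\begin{equation}\label{par1}
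\tfrac14\le\kappa<\tfrac12\,,\qquad\kappa\le\tfrac{n-1}4\,,\qquad\tfrac14+\tfrac\kappa2<\alpha<\tfrac12\,,
\end{equation}
and put $\sigma=\frac n2-\kappa$. We can take $\sigma$ as close to $\sigma_0$ and $\alpha$ as close to $\half$ as we like, so we may assume
\begin{equation}\label{par2}
r+\alpha>\sigma\,,\qquad2s-r>\sigma\,.
\end{equation}
Let $\half<b<1-\alpha$. Note that $\kappa<\alpha$, that $b<\frac58<2\alpha<1$, and that $r+s>1$.

For $f\in\cA^r$ let $f^\flat$ be the part of $f$ with frequencies $|\xi|\le1$. Then $f-f^\flat\in H^r$, and $\widehat{f^\flat}\in L^1$ because $1-\epsilon<\frac n2$. Multiplication by $f^\flat$ is thus an integrable superposition of frequency shifts of size at most $1$. Hence it is bounded on every $H^\rho$ and every $H^{\rho,c}$. The time independent potential $a^\flat$ satisfies \eqref{Lor}, and we look for $A$ in the form $a^\flat+B$.

\begin{theorem}\label{LWP}
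For small $T>0$ the problem \eqref{Lor}, \eqref{data}, \eqref{sys} has a solution with $\phi\in\cH^{s,b}$ and $A-a^\flat\in\cH^{r,2\alpha}$. On any interval $[0,T]$ with $T\le1$ there is at most one solution with $\phi\in\cH^{s,b}$ and $A\in C([0,T];\cA^r)$.
\end{theorem}

\section{Preliminaries}

We first recall two standard facts.

\begin{prop}\label{Lin}
Let $\rho\in\R$, $\half<\beta<1$, $\beta-1<c\le0$ and $0<T\le1$. The solution of $\Box u=G$ on $[0,T]$ satisfies
$$ |u|_{\rho,\beta}\lesssim\|u(0)\|_{H^\rho}+\|\partial_tu(0)\|_{H^{\rho-1}}+T^{1+c-\beta}\|G\|_{\rho-1,c}\,, $$
with a constant independent of $T$.
\end{prop}
For $\Box-1$ in place of $\Box$ this is the linear $X^{s,b}$ estimate \cite[Lemma 3]{DFS1}, applied to $u\pm i\Lambda^{-1}\partial_tu$. The extra term $\|u\|_{L^2_tH^{\rho-1}}$ is removed by Gronwall's lemma.

\begin{prop}[Sobolev multiplication law]\label{SML}
Let $s_0+s_1+s_2>\frac n2$, let the sum of any two $s_i$ be nonnegative, and let $0\le\theta<\frac n2$. Then
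$$ \|D^{-\theta}(fg)\|_{H^{\theta-s_0}}\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\,. $$
\end{prop}
The case $\theta=0$ is classical. The general case follows because $|\xi|^{-\theta}\in L^2_{loc}$, and because $|\widehat{fg}(\xi)|\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}$ for $|\xi|\le1$ by Cauchy-Schwarz.

Since $r+1>\frac n2$, the triple $(s_0,s_1,s_2)=(1-\rho,r,\rho)$ and the splitting of Section 3 give
\begin{equation}\label{Amult}
\|fg\|_{H^{\rho-1}}\lesssim\|f\|_{\cA^r}\|g\|_{H^\rho}\qquad(\rho=r\text{ or }\rho=s)\,.
\end{equation}
So if $\phi\in\cH^{s,b}$ and $A\in C([0,T];\cA^r)$, then $D^{(A)}_\mu\phi\in C([0,T];H^{s-1})$. The triple $(2-s,s,s-1)$ then gives
\begin{equation}\label{jcont}
D^{-\theta}j\in C([0,T];H^{s-2+\theta})\qquad(0\le\theta<\tfrac n2)\,.
\end{equation}
As $r+s>1$, all products in \eqref{MKG} and \eqref{sys} are defined at each time. The equivalence of the two systems extends from smooth $\phi$ by continuity.

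We come to the main estimate. For functions $u_0,u_1,u_2$ on $\R^{1+n}$ and a weight $w$ put
$$ I(w)=\int_{\zeta_0+\zeta_1+\zeta_2=0}w\,|\widehat u_0(\zeta_0)\,\widehat u_1(\zeta_1)\,\widehat u_2(\zeta_2)|\,. $$

\begin{prop}\label{Prod}
Assume \eqref{par1} and
$$ s_0+s_1+s_2>\sigma\,,\qquad s_0+s_1\ge0\,,\qquad s_0+s_2\ge0\,,\qquad s_1+s_2\ge\kappa\,. $$
Then $I(1)\lesssim\|u_0\|_{s_0,0}\|u_1\|_{s_1,\alpha}\|u_2\|_{s_2,\alpha}$. By duality,
$$ H^{s_1,\alpha}\cdot H^{s_2,\alpha}\subset H^{-s_0,0}\,,\qquad H^{s_0,0}\cdot H^{s_1,\alpha}\subset H^{-s_2,-\alpha}\,. $$
\end{prop}
\begin{proof}
1. Let $1\le M\le N\le\ang{\xi_*}\le2N$, and let $\widehat u$ be supported where $|\xi-\xi_*|\le M/4$. We show that
\begin{equation}\label{Str}
\|u\|_{L^{1/\alpha}_tL^\infty_x}\lesssim M^{\frac n2-2\kappa}N^\kappa\|u\|_{0,\alpha}\,.
\end{equation}
Splitting $u$ according to the sign of $\tau$, we may replace $\ang{|\tau|-|\xi|}$ by $\ang{\tau\mp\ang\xi}$. We may also assume that $\xi_*$ lies on the last coordinate axis. Take a smooth real $\psi$ which equals $1$ for $|\xi|\le\frac14$ and $0$ for $|\xi|\ge\half$. We have to bound the multiplier $S$ with symbol $\psi(\frac{\xi-\xi_*}M)\ang{\tau\mp\ang\xi}^{-\alpha}$ from $L^2$ to $L^{1/\alpha}_tL^\infty_x$.

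Up to a constant, $SS^*$ is convolution with $J(t)K(t,x)$, where $\widehat J(\tau)=\ang\tau^{-2\alpha}$ and
$$ K(t,x)=\int e^{i(x\cdot\xi\pm t\ang\xi)}\,\psi^2\Big(\frac{\xi-\xi_*}M\Big)\,d\xi\,. $$
Write $\xi=(M\eta,y)$ with $\eta\in\R^{n-1}$. On the support we have $\ang y\sim N$, $h:=M/\ang y\le2$, and
$$ \ang\xi=\ang y+\frac{M^2}{\ang y}\Phi_h(\eta)\,,\qquad\Phi_h(\eta)=\frac{|\eta|^2}{1+\sqrt{1+h^2|\eta|^2}}\,. $$
The phase $\Phi_h$ is smooth in $(h,\eta)$, and its Hessian in $\eta$ is at least $(1+h^2|\eta|^2)^{-3/2}$ times the identity. Stationary phase in $\eta$ \cite[Chapter VIII]{St} and integration in $y$ therefore give, uniformly in $x$,
$$ |K(t,x)|\lesssim M^n\ang{tM^2/N}^{-\frac{n-1}2}\lesssim M^{n-4\kappa}N^{2\kappa}|t|^{-2\kappa}\,. $$
The Bessel kernel $J$ is $O(|t|^{2\alpha-1})$ near $0$ and decays exponentially. Since $1+2\kappa<4\alpha$, it follows that $|t|^{-2\kappa}J\in L^{1/(2\alpha)}(\R)$. By Young's inequality, $SS^*$ maps $L_t^{1/(1-\alpha)}L^1_x$ to $L_t^{1/\alpha}L_x^\infty$ with norm $\lesssim M^{n-4\kappa}N^{2\kappa}$. This proves \eqref{Str}.

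2. We may assume $\widehat u_i\ge0$, so that $I(1)$ is a multiple of $\int u_0u_1u_2$. Let $\widehat u_i$ be supported where $N_i\le\ang\xi<2N_i$, with $N_i\ge1$ dyadic, and put $M=\min_iN_i$. By symmetry let $N_1\le N_2$. Tile frequency space with cubes of diameter $M/4$ and split each $u_i$ accordingly. The factor of frequency $M$ has $O(1)$ pieces, and the cubes of the other two factors determine each other up to $O(1)$ choices.

Apply H\"older's inequality to the pieces, with the norms $L^2_{t,x}$, $L^{1/\alpha}_tL^\infty_x$ and $L^p_tL^2_x$, where $\frac1p=\half-\alpha$. For the second factor use \eqref{Str}. For the third use $H^{0,\alpha}\subset L^p_tL^2_x$, which is the Sobolev embedding in $t$ applied to $e^{\pm itD}v$ for $v\in X_\pm^{0,\alpha}$. Summing over the cubes by Cauchy-Schwarz, we obtain
$$ I(1)\lesssim M^{\sigma-\kappa}N_1^\kappa\,N_0^{-s_0}N_1^{-s_1}N_2^{-s_2}\,\|u_0\|_{s_0,0}\|u_1\|_{s_1,\alpha}\|u_2\|_{s_2,\alpha}\,. $$
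Either $M=N_1$ and $N_0\sim N_2$, or $M=N_0$ and $N_1\sim N_2$. Use $s_0+s_2\ge0$ in the first case and $s_1+s_2\ge\kappa$ in the second. In both cases the constant is $\lesssim M^{\sigma-s_0-s_1-s_2}$. Now sum over the two comparable frequencies by Cauchy-Schwarz, and then over $M$.
\end{proof}

\begin{Cor}\label{Weighted}
Let $s_0+s_1+s_2>\sigma$, $s_0+s_1\ge\kappa$ and $s_0+s_2\ge\kappa$.
\begin{enumerate}
\item[(a)] If $s_1+s_2\ge\kappa$, then $I(\lambda^\alpha)\lesssim\|u_0\|_{s_0,\alpha}\|u_1\|_{s_1,\alpha}\|u_2\|_{s_2,\alpha}$.
\item[(b)] If $s_1+s_2\ge0$, then $I(\lambda^\alpha)\lesssim\|u_0\|_{s_0,2\alpha}\|u_1\|_{s_1,\alpha}\|u_2\|_{s_2,\alpha}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Where $\lambda=\lambda_i$, absorb $\lambda_i^\alpha$ into $u_i$ and let this function take the role of $u_0$ in Proposition \ref{Prod}. The only exception is $i=0$ in (b). There the new $u_0$ still lies in $H^{s_0,\alpha}$, and we let $u_1$ take that role.
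\end{proof}

\section{Proof of Theorem \ref{LWP}}

Let $\cY$ be the Banach space of real vector fields $B\in\cH^{r,2\alpha}$ on $[0,T]$ with $\partial^\mu B_\mu=0$. The constants below do not depend on $T\le1$. In Claims 1 and 2 we assume
$$ 1-r\le\rho\le r+\tfrac12\,. $$
Only $\rho=s$ is needed before Section 7.

\medskip\noindent{\bf Claim 1:} $\|B^\mu\partial_\mu\phi\|_{\rho-1,-\alpha}\lesssim|B|_{r,2\alpha}|\phi|_{\rho,\alpha}$ for $B\in\cY$.

\noindent{\bf Proof:} Extend $B$ and $\phi$ to $\R^{1+n}$. Replace $B_k$ by $B_k-\Delta^{-1}\partial_kP\,\partial^\mu B_\mu$, where $P$ is the projection to $|\xi|>1$. This changes nothing on $[0,T]$. The new field is bounded in $H^{r,2\alpha}$ by $|B|_{r,2\alpha}$, and its part with $|\xi|>1$ satisfies \eqref{Lor} on all of $\R^{1+n}$. Test against $u_2\in H^{1-\rho,\alpha}$ and use \eqref{null1}. The claim follows from Corollary \ref{Weighted}(b) with
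$$ (s_0,s_1,s_2)=(r+\alpha,\rho-1,1-\rho)\quad\text{and}\quad(r,\rho-1+\alpha,1-\rho)\,. $$
In both cases the sum is $r+\alpha>\sigma$, and $s_0+s_1\ge\alpha$, $s_0+s_2\ge\half$, $s_1+s_2\ge0$.

\medskip\noindent{\bf Claim 2:} $\|VW\phi\|_{\rho-1,-\alpha}\lesssim\|V\|_{r,\alpha}\|W\|_{r,\alpha}\|\phi\|_{\rho,\alpha}$. Either of $V,W$ may also be a component of $a^\flat$, with its norm replaced by $\|a\|_{\cA^r}$.

\noindent{\bf Proof:} Use Proposition \ref{Prod} with $(\half-\rho,r,\rho)$ and with $(\rho-\half,r,1-\rho)$, both of sum $r+\half$. It shows that multiplication by an element of $H^{r,\alpha}$ maps $H^{\rho,\alpha}$ to $H^{\rho-\half,0}$, and $H^{\rho-\half,0}$ to $H^{\rho-1,-\alpha}$. Multiplication by $a^\flat_\mu$ does so as well.

\medskip
For $A=a^\flat+B$ with $B\in\cY$, the two claims give
\begin{equation}\label{Mest}
\|\cM_A\phi\|_{\rho-1,-\alpha}\lesssim\big(1+\|a\|_{\cA^r}+|B|_{r,2\alpha}\big)^2\,|\phi|_{\rho,b}\,.
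\end{equation}

\medskip\noindent{\bf Claim 3:} $\|j(A,\phi)\|_{r-1,0}\lesssim(1+\|A\|_{L^\infty_t\cA^r})\,|\phi|_{s,b}^2$.

\noindent{\bf Proof:} Use Proposition \ref{Prod} with $(1-r,s,s-1)$ and with $(-r,s,s)$, both of sum $2s-r$. It bounds $\phi\,\overline{\partial_\mu\phi}$ in $L^2_tH^{r-1}$ and $|\phi|^2$ in $L^2_tH^r$. Then apply \eqref{Amult}.

\medskip\noindent{\bf Claim 4:} Let $A=a^\flat+B$ with $B\in\cY$. If $\phi\in\cH^{s,b}$ solves $\Box\phi=\cM_A\phi$, then $\partial^\mu j_\mu(A,\phi)=0$.

\noindent{\bf Proof:} For a Schwartz function $\psi$, the Leibniz rule and \eqref{Lor} give
$$ \partial^\mu j_\mu(A,\psi)=\im(\psi\,\overline{\Box\psi})+A^\mu\partial_\mu|\psi|^2=\im\big(\psi\,\overline{(\Box-\cM_A)\psi}\big)\,. $$
Test with $\chi\in C_c^\infty((0,T)\times\R^n)$ and let $\psi\to\phi$ in $\cH^{s,b}$. The left side converges by Claim 3. The right side tends to $0$. Indeed $(\Box-\cM_A)\psi\to0$ in $H^{s-1,b-1}$ by \eqref{Mest}, while $\chi\psi$ stays bounded in $H^{s,b}\subset H^{1-s,1-b}$.

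\medskip\noindent{\bf Existence.}
Let $Z$ be the closed set of $B\in\cY$ with $B_0(0)=0$ and $|B|_{r,2\alpha}\le R$. It contains $0$. Given $B\in Z$, put $A=a^\flat+B$. Define $\phi$ and then $A'=a^\flat+B'$ by the linear equations
$$ \Box\phi=\cM_A\phi\,,\qquad\Box A'=-j(A,\phi)\,, $$
with the data \eqref{data}. Thus $\Box B'=-j-\Delta a^\flat$, with data $(a-a^\flat,\dot a)\in H^r\times H^{r-1}$.

We use Proposition \ref{Lin} with $(\beta,c)=(b,-\alpha)$ for $\phi$ and with $(\beta,c)=(2\alpha,0)$ for $B'$. Both gain a factor $T^\delta$ for some $\delta>0$. Fix $R$ large in terms of the data, and then take $T$ small. By \eqref{Mest} and a Neumann series, $\phi$ exists and $|\phi|_{s,b}\le R$. By Claim 3, $|B'|_{r,2\alpha}\le R$.

The divergence $u=\partial^\mu A'_\mu$ satisfies $\Box u=0$ by Claim 4, and $u(0)=-\dot a_0+\partial^ka_k=0$. Moreover
$$ \partial_tu=-j_0-\Delta A_0'+\partial^k\partial_tA'_k\,, $$
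which is continuous in $t$ by \eqref{jcont}. Since $A_0(0)=A_0'(0)=0$, its value at $t=0$ is $-\im(\phi_0\overline{\phi_1})+\partial^k\dot a_k=0$. Hence $u=0$, and $B'\in Z$.

Claims 1--3 are multilinear estimates, so they apply to differences. For two elements $B,\tilde B$ of $Z$ they give
\begin{equation}\label{diff}
|\phi-\tilde\phi|_{s,b}+|B'-\tilde B'|_{r,2\alpha}\le C_RT^\delta\big(|\phi-\tilde\phi|_{s,b}+|B-\tilde B|_{r,2\alpha}\big)\,.
\end{equation}
For small $T$ the map $B\mapsto B'$ is therefore a contraction of $Z$. Its fixed point solves \eqref{Lor} and \eqref{sys}.

\medskip\noindent{\bf Uniqueness.}
For a solution in the stated class, Claim 3 and Proposition \ref{Lin} show that $B=A-a^\flat\in\cY$. Let $R$ bound the norms of two such solutions. Then \eqref{diff} holds with $B'=B$ and $\tilde B'=\tilde B$ on every subinterval at whose left endpoint their Cauchy data agree, with $T$ replaced by its length. So the solutions agree on consecutive intervals of a fixed length. \qed

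\section{Proof of Theorem \ref{Main}}

The uniqueness statement only becomes stronger when $s$ and $\tilde b$ decrease. Replacing $s$ by $\min\{s,r+\half\}$ preserves \eqref{hyp}, so uniqueness follows from Theorem \ref{LWP}.

The remaining statements only become stronger when $r$ increases. Since \eqref{hyp} implies $s+\frac14>\sigma_0$, we may increase $r$ so that \eqref{hyp} still holds and $r>s-\frac14\ge\half$. We choose $b<r$ and take the solution given by Theorem \ref{LWP}. It remains to examine $A$ and $F$.

\medskip\noindent{\bf The potential.}
By Duhamel's formula, $A$ is the sum of the four fields
$$ A_\pm^{hom}=\tfrac12e^{\mp itD}(a\pm iD^{-1}\dot a)\,,\qquad A^{inh}_\pm=\pm\tfrac i2\int_0^te^{\mp i(t-t')D}D^{-1}j(t')\,dt'\,. $$
We have $D^{\epsilon-1}j\in L^2_tH^{r-\epsilon}$, by Claim 3 for $|\xi|\ge1$ and by \eqref{jcont} for $|\xi|\le1$. Since $X_\pm^{\rho,1}=e^{\mp itD}H^1_tH^\rho_x$, this proves (ii).

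\medskip\noindent{\bf The magnetic field.}
The component $F_{kl}$ has Cauchy data in $H^{s-1}\times H^{s-2}$, and
$$ \Box F_{kl}=\im\big(\partial_l\phi\,\overline{\partial_k\phi}-\partial_k\phi\,\overline{\partial_l\phi}\big)+\partial_l(A_k|\phi|^2)-\partial_k(A_l|\phi|^2)\,. $$
The cubic terms lie in $H^{s-2,-\alpha}$ by Claim 2, because $r\le s$. So does the quadratic term, by \eqref{null2} and Corollary \ref{Weighted}(a) with
$$ (s_0,s_1,s_2)=(2-s-\alpha,\,s-1+\alpha,\,s-1+\alpha)\,. $$
Here the sum is $s+\alpha>\sigma$, and $s_0+s_1=s_0+s_2=1$, $s_1+s_2\ge2\alpha-\half>\kappa$. Proposition \ref{Lin} gives $F_{kl}\in\cH^{s-1,b}$.

\medskip\noindent{\bf The electric field.}
Put $E_k=F_{0k}$. Then
\begin{equation}\label{Max}
\partial^kE_k=j_0\,,\qquad\partial_kE_l-\partial_lE_k=\partial_tF_{kl}\,,\qquad\partial_tE_k=j_k-\partial^lF_{kl}\,.
\end{equation}
By Claims 3 and 4, $j_0\in L^2_tH^{r-1}$ and $\partial_tj_0=\partial^kj_k\in L^2_tH^{r-2}$. Extend $j_0$ to all times by reflection and a cutoff. Since $s-1+b\le r$, we have
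$$ \ang\xi^{s-2}\ang{|\tau|-|\xi|}^b\le\ang\xi^{r-2}\ang{(\tau,\xi)}\,, $$
and so $j_0\in H^{s-2,b}$. Also $E_l=\partial_tB_l-\partial_lB_0\in H^{r-1,2\alpha}\subset H^{s-3,b}$. Hence
$$ (1-\Delta)E_l=E_l-\partial_lj_0-\partial^k\partial_tF_{kl}\in H^{s-3,b}\,, $$
that is, $E\in H^{s-1,b}$. This completes the proof for $n\ge3$.

\medskip\noindent{\bf The additional statements for $n=2$.}
Let $0\le c\le b$, and let $(s_0,s_1-c,s_2)$ and $\theta$ satisfy the hypotheses of Proposition \ref{SML}. Then
\begin{equation}\label{Leib}
\|D^{-\theta}(uv)\|_{\theta-s_0,c}\lesssim\|u\|_{s_1,b}\|v\|_{s_2,b}\,.
\end{equation}
To see this, assume $\widehat u,\widehat v\ge0$. The triangle inequality gives $\lambda_0\lesssim\ang{\xi_1}\lambda_1+\lambda_2$, a crude form of the hyperbolic Leibniz rule \cite{KS}. For each of the two resulting terms apply Proposition \ref{SML} at fixed time. Place the factor carrying the weight in $L^2_t$ and the other one in $L^\infty_t$.

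Take $c=b$, $\theta=0$ and the triple $(1-s,s-b,r)$, which is allowed because $r>b$. This gives $\phi B_\mu\in H^{s-1,b}$, and hence $D^{(A)}_\mu\phi\in H^{s-1,b}$. Next take $c=b'$, $\theta=\epsilon$ and the triple $(2-s,s-b',s-1)$, which is allowed because $b'\le2s-1$. This gives $D^{-\epsilon}j\in H^{s-2+\epsilon,b'}$. Now (iii) follows from \eqref{Max} and $F\in H^{s-1,b}$.

Finally, $D^{-\epsilon}F(0)\in H^{s-1+\epsilon}$. By (iii), the part of $D^{-\epsilon}F$ with $|\xi|\le1$ therefore lies in $H^1_tL^2_x$. Thus $D^{-\epsilon}F\in H^{s-1+\epsilon,b}$. \qed

\medskip
By \eqref{jcont} and \eqref{Max} we also have $D^{-\epsilon}F\in C^1([0,T];H^{s-2+\epsilon})$ in all cases, including the endpoint.

\section{Proof of Proposition \ref{Counter}}

Take $r=\frac58$. Let $g\ne0$ be a real Schwartz function with $\widehat g$ supported in the unit ball. Put $N_1=2$, $N_{k+1}=2^{N_k}$ and
$$ f_k=2^{-k}N_k^{-3/4}e^{iN_kx^1}g\,,\qquad\mu_k=2^{-k}N_k^{-1/4}\sim\|f_k\|_{H^{1/2}}\,. $$
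The data $\phi_0=\sum_kf_k\in H^{3/4}$, $\phi_1=0$, $a=\dot a=0$ satisfy \eqref{data}. Suppose that $\partial_tF_{01}\in H^{-5/4,b}$ on $[0,T]$ for some $b>\half$. We may decrease $b$ so that Sections 3--6 apply and $b\le\frac{11}{20}$, and then decrease $T$ at will. By \eqref{Max}, $j_1\in H^{-2,b}$.

Keep $A$ fixed and write $\phi=u+v$. Here $u$ and $v$ solve $\Box w=\cM_Aw$ with data $(\sum_{p<k}f_p,0)$ and $(\sum_{p\ge k}f_p,0)$. For small $T$, Proposition \ref{Lin} and \eqref{Mest} with $\rho=1$ and $\rho=\half$ give
$$ |u|_{1,b}\lesssim N_{k-1}\,,\qquad|v-\cos(tD)v(0)|_{1/2,b}\lesssim T^\delta\mu_k\,. $$
We have $||\xi|-N_k|\le1$ on the support of $\widehat f_k$, and $\|\sum_{p>k}f_p\|_{H^{1/2}}=o(\mu_k)$ as $k\to\infty$. Hence $\|v(t)-\cos(N_kt)f_k\|_{H^{1/2}}\lesssim(T^\delta+o(1))\mu_k$. The form $\int g^2f\,\overline{\partial_1h}\,dx$ is bounded on $H^{1/2}\times H^{1/2}$, and $\im(f_k\overline{\partial_1f_k})=-\mu_k^2g^2$. With $\gamma=\int g^4dx$ we obtain, uniformly on $[0,T]$,
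$$ \int g^2\im(v\,\overline{\partial_1v})\,dx=-\mu_k^2\big(\gamma\cos^2(N_kt)+O(T^\delta)+o(1)\big)\,. $$
Fix a small $T$ and a nonnegative $\chi\in C_c^\infty(0,T)$ with integral $1$. Put $\omega_k=\chi(t)e^{2iN_kt}g^2$. Since $\int\chi e^{2iN_kt}\cos^2(N_kt)\,dt\to\frac14$, for large $k$ we have
\begin{equation}\label{lower}
\Big|\iint\omega_k\im(v\,\overline{\partial_1v})\,dx\,dt\Big|\ge\gamma\mu_k^2/8\,.
\end{equation}

On the other hand,
$$ \im(v\,\overline{\partial_1v})=j_1-\im\big(u\,\overline{\partial_1\phi}+v\,\overline{\partial_1u}\big)-\overline\phi\,(A_1\phi)\,. $$
Apply \eqref{Leib} with $c=b$ and $\theta=0$. The triple $(\frac15,\frac34-b,\frac58)$ gives $A_1\phi\in H^{-1/5,b}$. The triples $(2,1-b,-\frac14)$ and $(2,\frac34-b,-\frac15)$ then bound the right side in $H^{-2,b}$ by $CN_{k-1}^2$. As $\|\omega_k\|_{2,-b}\lesssim N_k^{-b}$, \eqref{lower} implies
$$ 4^{-k}N_k^{-1/2}\lesssim(\log N_k)^2\,N_k^{-b}\,. $$
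This is impossible for $b>\half$ and large $k$. \qed

\end{document}
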